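\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Mean-Field SDEs with Measurable Drift of Linear Growth]{Sharp Uniqueness and Regularity for Mean-Field Stochastic Differential Equations with Measurable Drift of Linear Growth}
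\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We study mean-field stochastic differential equations in $\R^d$ whose drift is measurable in space and of linear growth. The strong solution is unique if the drift has an Osgood modulus in the law, and this condition is optimal. We then determine how long Malliavin and Sobolev differentiability persist. For $p\ge2$, and for all $p>1$ if $d=1$, they hold in $L^p$ up to an explicit critical time that does not depend on the dimension, and they can fail from that time on. For drifts bounded by $\kappa|y|+C$ and $p=2$ the critical time is $(\frac13\arctan3+\frac12\log\frac54)/\kappa$. A Bismut--Elworthy--Li formula nevertheless holds on every time horizon.

\section{Introduction}

Fix $T>0$ and $d\ge1$, and let $B$ be a $d$-dimensional Brownian motion. We consider the mean-field stochastic differential equation (mean-field SDE)
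\begin{equation}\label{MF}
dX_t^x=b(t,X_t^x,\Pb_{X_t^x})\,dt+dB_t,\qquad X_0^x=x\in\R^d,\quad t\in[0,T].
\end{equation}
Here $\Pb_{X_t^x}$ is the law of $X_t^x$. It belongs to the space $\Pc_1(\R^d)$ of probability measures with finite first moment, which carries the Kantorovich metric $\K$. Such equations go back to McKean \cite{McK} and describe limits of weakly interacting particle systems. We assume that the drift is measurable and of linear growth,
\begin{equation}\label{LG}
|b(t,y,\mu)|\le C\big(1+|y|+\K(\mu,\delta_0)\big).
\end{equation}

Bauer, Meyer-Brandis and Proske \cite{BMP} treat the case where $d=1$ and $b$ is the sum of a bounded function and a function that is Lipschitz in $y$. Their Theorem 2.12 provides Malliavin differentiable strong solutions, which are unique if
\begin{equation}\label{square}
|b(t,y,\mu)-b(t,y,\nu)|^2\le\theta\big(\K(\mu,\nu)^2\big),\qquad\int_0^1\frac{dr}{\theta(r)}=\infty .
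\end{equation}
For drifts that are Lipschitz in the law they also prove Sobolev differentiability in $x$ and a Bismut--Elworthy--Li formula, extending \cite{Ban}. In \cite{BM}, existence and uniqueness under \eqref{square} are carried over to all $d$ and to \eqref{LG}, and the regularity results to bounded drifts in all $d$. Well-posedness is known for many other irregular drifts \cite{MV,Lac,RZ,HW1,Zhao}, with uniqueness resting on Lipschitz conditions in the law. Wang \cite{Wang} and Huang and Wang \cite{HW2} prove derivative formulas when the drift is the sum of a uniformly locally integrable term and a Lipschitz term. A measurable function of linear growth is in general not such a sum.

Our first result concerns uniqueness. We replace \eqref{square} by
\begin{equation}\label{mod}
|b(t,y,\mu)-b(t,y,\nu)|\le(1+|y|)\,\omega\big(\K(\mu,\nu)\big),
\end{equation}
where $\omega$ is nondecreasing, positive on $(0,\infty)$, and satisfies Osgood's condition
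\begin{equation}\label{osg}
\int_0^1\frac{dr}{\omega(r)}=\infty .
\end{equation}
This admits $\omega(r)=r\log(1/r)$ near $0$, which \eqref{square} excludes, and it cannot be weakened (Theorem \ref{wp}). Criteria of Osgood type are known for drifts with some regularity in space, see e.g.\ \cite{KMP}. No such regularity is needed here.

Our second and main result concerns regularity. We allow the irregular part of the drift to grow linearly. For $\kappa,\ell\ge0$ we write $b\in\Bc(\kappa,\ell)$ if $b=\hat b+\tilde b$ with measurable summands such that, for some $C$,
\begin{equation}\label{class}
\begin{gathered}
|\hat b(t,y,\mu)|\le\kappa|y|+C(1+\K(\mu,\delta_0)),\qquad |\tilde b(t,0,\mu)|\le C(1+\K(\mu,\delta_0)),\\
|\tilde b(t,y,\mu)-\tilde b(t,y',\mu)|\le\ell|y-y'| .
\end{gathered}
\end{equation}
Every drift with \eqref{LG} lies in some $\Bc(\kappa,0)$, and the drifts of \cite{BMP} have $\kappa=0$. For $p>1$ put $N=4p(p-1)$ and
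\begin{equation}\label{Tstar}
T_*(p,\kappa,\ell)=\int_0^\infty\frac{d\rho}{Q(\rho)},\qquad Q(\rho)=\rho^2+2(\kappa+\ell)\rho+\frac{(N\kappa-\rho)_+^2}{N}.
\end{equation}
Then $T_*(p,0,\ell)=\infty$ and, for $\kappa>0$,
\[
T_*(p,\kappa,0)=\frac1\kappa\left(\frac{\arctan(2p-1)}{2p-1}+\frac12\log\Big(1+\frac1{2p(p-1)}\Big)\right).
\]
Call $p$ \emph{admissible} if $p\ge2$, or if $d=1$ and $p>1$. For admissible $p$, Theorems \ref{main} and \ref{sharp} give the equivalence
\[
X_T^x\in\D^{1,p}\ \text{ for all } b\in\Bc(\kappa,\ell)\text{ and all solutions}\quad\Longleftrightarrow\quad T<T_*(p,\kappa,\ell).
\]
The same threshold governs the $p$-th moment of $\nabla_xX_T^x$. In particular, the bounded part in \cite{BMP} may be replaced by any function of sublinear growth, in any dimension, but not by one of linear growth. For $d\ge2$ and $1\le p<2$ we do not determine the critical time. We show that it is finite even for $p=1$, so \eqref{Tstar} cannot be valid for all $p>1$ when $d\ge2$.

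The threshold is new also when $b$ does not depend on the law. For bounded drifts, moment bounds on the derivative of the flow follow from Davie's estimate \cite{Dav}; see \cite{MNP}, and \cite{FT} for explicit bounds when $d=1$. Under linear growth, Malliavin differentiability for small times and $d=1$ is due to Nilssen \cite{Nil}. The arXiv versions of \cite[Theorem 3.1]{MM} and \cite[Theorem 1.2]{MT} state that $X_t\in\D^{1,2}$ on every horizon under linear growth alone. Theorem \ref{sharp} shows that this requires a restriction on the horizon. The existence and uniqueness statements of those papers are not affected.

Our third result is the Bismut--Elworthy--Li formula of \cite{BMP} for all $d$, all $T$, and all drifts of linear growth that are Lipschitz in the law (Theorem \ref{BEL}). For equations without interaction, gradient estimates under growth conditions of this kind were recently obtained by PDE methods in \cite{XXZ}.

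Section \ref{sec2} treats existence and uniqueness, Section \ref{sec3} regularity and its optimality, and Section \ref{sec4} the derivative formula. Three technical lemmas are proved in the appendix.

\medskip\noindent\textbf{Notation.}
\begin{itemize}
\item For matrices, $\langle A,A'\rangle=\tr(A^\top A')$ and $|A|^2=\langle A,A\rangle$. Inequalities between symmetric matrices refer to quadratic forms. We set $(\nabla b)_{ij}=\partial_{y_j}b_i$.
\item $B^*=\sup_{t\le T}|B_t|$.
\item $D$ is the Malliavin derivative, and $\D^{1,p}$, $\D^{1,p}_{\rm loc}$ are the usual spaces \cite{Nua}.
\item $U$ is a bounded open subset of $\R^d$.
\item The constant $C$ may change from line to line.
\end{itemize}

\section{Existence and Uniqueness of Solutions}\label{sec2}

\begin{definition}
A \emph{solution} of \eqref{MF} is a continuous adapted process $X^x$, on a filtered probability space carrying a Brownian motion $B$, that satisfies \eqref{MF} and $\sup_t\E|X_t^x|<\infty$. It is \emph{strong} if it is adapted to the augmented filtration of $B$.
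\end{definition}

\subsection{Equations with frozen law}
In this subsection drifts are measurable functions of $(t,y)$ with $|b(t,y)|\le K(1+|y|)$. By Veretennikov's theorem \cite{Ver} for bounded drifts and localization, the equation
\begin{equation}\label{SDE}
dX_t=b(t,X_t)\,dt+dB_t,\qquad X_0=x,
\end{equation}
has a pathwise unique solution, and this solution is strong. Gr\"onwall's inequality gives
\begin{equation}\label{path}
\sup_{t\le T}|X_t|\le C(1+|x|+B^*),\qquad C=C(K,T).
\end{equation}
By the theorems of Girsanov and Bene\v s \cite[Corollary 3.5.16]{KS}, the law of $X$ is equivalent to that of $x+B$.

Estimate \eqref{tv} below is a weighted form of the usual entropy argument, cf.\ \cite{Lac}. The gain comes from \eqref{w1}.

\begin{lemma}\label{compare}
Let $X,X'$ solve \eqref{SDE} with drifts $b,b'$ and the same $x$, and let $\mu_t,\mu'_t$ be their marginal laws. Put $I(t)=\E\int_0^t|b-b'|^2(s,X_s)\,ds$. Then $\|\Pb_X-\Pb_{X'}\|_{TV}\le C\sqrt{I(T)}$ and
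\begin{align}
\K(\mu_t,\mu_t')&\le\int(1+|y|)\,|\mu_t-\mu'_t|(dy)\le C\sqrt{I(t)},\label{tv}\\
\K(\mu_t,\mu'_t)&\le\int_0^t\Big(\E|b-b'|(s,X_s)+C\sqrt{I(s)}\Big)ds,\label{w1}
\end{align}
where $C$ depends only on $d,K,T$ and a bound on $|x|$.
\end{lemma}

\begin{proof}
The relative entropy of the two path laws on $[0,t]$ is $I(t)/2$, so the first claim is Pinsker's inequality. For the marginal densities $\pi,\pi'$ we get $\int(\sqrt\pi-\sqrt{\pi'})^2\le I(t)/2$. Write $|\pi-\pi'|=|\sqrt\pi-\sqrt{\pi'}|(\sqrt\pi+\sqrt{\pi'})$. The Cauchy--Schwarz inequality and \eqref{path} then give \eqref{tv}.

Let $g$ be smooth and $1$-Lipschitz, and put $u(s,y)=\E g(y+B_{t-s})$, so that $|\nabla u|\le1$. By It\^o's formula,
\[
\int g\,d(\mu_t-\mu_t')=\int_0^t\Big(\int\nabla u\cdot(b-b')\,d\mu_s+\int\nabla u\cdot b'\,d(\mu_s-\mu'_s)\Big)ds .
\]
Bounding the last term by \eqref{tv} proves \eqref{w1}.
\end{proof}

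We shall use the following fact twice.
\begin{itemize}
\item[$(*)$] Let $\xi_n\to\xi$ in probability in a Polish space, and let the laws converge in total variation. If $g_n\to g$ holds $\Pb_\xi$-a.e., for Borel maps into a Polish space, then $g_n(\xi_n)\to g(\xi)$ in probability.
\end{itemize}
Indeed, by the theorems of Egorov and Lusin there is a compact set of $\Pb_\xi$-measure close to $1$ on which $g$ is continuous and $g_n\to g$ uniformly. For large $n$, both $\xi$ and $\xi_n$ lie in it with probability close to $1$.

\begin{lemma}\label{stable}
Let $b_n\to b$ almost everywhere, with a common growth constant $K$. Then the solutions of \eqref{SDE} satisfy $\Pb_{X^n}\to\Pb_X$ in total variation and $\E\sup_t|X^n_t-X_t|^m\to0$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Since $X_s$ has a density for $s>0$, dominated convergence gives $\E\int_0^T|b_n-b|^2(s,X_s)\,ds\to0$. The first claim follows from Lemma \ref{compare}.

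Write $X=S(B)$ with $S$ Borel, and put $\Lambda(w)=w-x-\int_0^\cdot b(s,w_s)\,ds$. Then $\Lambda(X)=B$ and $S(\Lambda(X))=X$. Convergence in total variation has three consequences. First, $S(\Lambda(X^n))=X^n$ with probability tending to $1$. Second, $\Lambda(X^n)-B=\int_0^\cdot(b_n-b)(s,X_s^n)\,ds\to0$ in probability. Third, the law of $\Lambda(X^n)$ converges to that of $B$ in total variation. Hence $X^n\to X$ in probability by $(*)$, and \eqref{path} gives convergence of moments.
\end{proof}

\subsection{Strong solutions of the mean-field equation}
Part (i) of the next theorem is essentially known \cite{BM,MV,Zhao} and is included for completeness.

\begin{theorem}\label{wp}
Let $b$ satisfy \eqref{LG}.
\begin{enumerate}[(i)]
\item Every solution of \eqref{MF} is strong. If $\mu\mapsto b(t,y,\mu)$ is continuous for each $(t,y)$, a solution exists.
\item Under \eqref{mod} and \eqref{osg}, a solution exists and is unique, pathwise and in law.
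\item If $\omega$ is concave and nondecreasing, $\omega(0)=0$, and \eqref{osg} fails, then uniqueness fails for some drift satisfying \eqref{LG} and \eqref{mod}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) With $C$ from \eqref{LG}, let $\bar m'=C(1+2\bar m)$ and $\bar m(0)=|x|+\sqrt{dT}$. By Gr\"onwall's inequality every solution satisfies
\begin{equation}\label{mean}
\E|X_t^x|\le\bar m(t).
\end{equation}
It therefore solves an equation of the form \eqref{SDE} and is strong.

Let $\mu\in C([0,T];\Pc_1(\R^d))$ satisfy $\int|y|\,d\mu_t\le\bar m(t)$, and let $\Psi(\mu)$ be the flow of marginals of \eqref{SDE} with drift $b(t,y,\mu_t)$. Then $\Psi(\mu)$ obeys the same bound. It also has second moments and a $\frac12$-H\"older constant that are bounded independently of $\mu$. The flows with these three bounds form a compact convex set. The map $\Psi$ is continuous on it by \eqref{tv} and dominated convergence, so Schauder's theorem gives a fixed point.

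(ii) Condition \eqref{osg} forces $\omega(0+)=0$, so (i) applies. For two solutions with marginals $\mu_t,\mu'_t$ put $\Delta(t)=\sup_{s\le t}\K(\mu_s,\mu_s')$. Apply \eqref{w1} to the two frozen drifts. By \eqref{mod} and \eqref{path}, both terms in the integrand are at most $C\omega(\Delta(s))$. Hence
\[
\Delta(t)\le C\int_0^t\omega(\Delta(s))\,ds,
\]
and Osgood's lemma gives $\Delta=0$. Both processes thus solve the same equation \eqref{SDE}.

(iii) Take $b(t,y,\mu)=\omega(|\int z_1\,\mu(dz)|)\,e_1$. Concavity gives \eqref{LG} and \eqref{mod}. The process $B_t+m(t)e_1$ is a solution with $x=0$ whenever $m'=\omega(|m|)$ and $m(0)=0$. This equation has both the zero solution and a positive one.
\end{proof}

\begin{remark}
For nondecreasing $\theta$, condition \eqref{square} is a special case of (ii). With $\omega(r)=\theta(r^2)^{1/2}$ it reads $\int_0^1r\,\omega(r)^{-2}dr=\infty$. If \eqref{osg} failed, then $r/\omega(r)\le\int_0^1d\tau/\omega(\tau)$ would be bounded on $(0,1]$, and the former integral would be finite.
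\end{remark}

\section{Regularity Properties}\label{sec3}

For differentiability in $x$ we use the Lipschitz case of \eqref{mod}:
\begin{equation}\label{lip}
|b(t,y,\mu)-b(t,y,\nu)|\le C(1+|y|)\,\K(\mu,\nu).
\end{equation}

\begin{theorem}\label{main}
Let $b\in\Bc(\kappa,\ell)$, let $p$ be admissible, and let $t\in[0,T]$.
\begin{enumerate}[(i)]
\item If $T<T_*(p,\kappa,\ell)$, every solution of \eqref{MF} satisfies $X_t^x\in\D^{1,p}$.
\item If $T<T_*(p,\kappa,\ell)$ and \eqref{lip} holds, then $x\mapsto X_t^x$ has a version in $L^p(\Omega;W^{1,p}(U))$, and $\sup_{t\le T}\esssup_{x\in U}\E|\nabla_xX_t^x|^p<\infty$.
\item For arbitrary $T$ we have $X_t^x\in\D^{1,p}_{\rm loc}$. Under \eqref{lip}, a version of $x\mapsto X_t^x$ lies almost surely in $W^{1,p}(U)$.
\end{enumerate}
\end{theorem}

By Fatou's lemma, $T_*$ is lower semicontinuous in $(p,\kappa,\ell)$ and tends to infinity as $\kappa\downarrow0$ or $p\downarrow1$. This gives the following consequence.

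\begin{corollary}
Let $T$ be arbitrary. If $b\in\Bc(\kappa,\ell)$ for a fixed $\ell$ and every $\kappa>0$, the conclusions of (i) and (ii) hold for all $p\in(1,\infty)$. If $d=1$ and $b$ satisfies \eqref{LG}, they hold for some $p>1$. In both cases (ii) presupposes \eqref{lip}.
\end{corollary}

The next two results show that the restrictions in Theorem \ref{main} are necessary. Their drifts do not depend on the law and are smooth in $y$.

\begin{theorem}\label{sharp}
Let $d\ge1$, $p>1$, $\kappa>0$, $\ell\ge0$ and $T\ge T_*=T_*(p,\kappa,\ell)$. There is $b\in\Bc(\kappa,\ell)$ such that $X_t^x\notin\D^{1,p}$ and $\E|\nabla_xX_t^x|^p=\infty$ for all $t\in[T_*,T]$ and $|x|\le1$.
\end{theorem}

\begin{proposition}\label{shear}
Let $d\ge2$ and $\kappa>0$. There are $T<\infty$ and a drift with $|b(t,y)|\le\kappa|y|$ such that $X_T^0\notin\D^{1,1}$.
\end{proposition}

\subsection{Moment estimates for smooth drifts}
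Call a drift $b(t,y)$ \emph{regular} if it is continuous, smooth in $y$, and all its $y$-derivatives of positive order are continuous and bounded. We write $\E_{s,y}$ for expectation when $X_s=y$. The Jacobian $J_{s,t}$ is defined by
\[
\partial_tJ_{s,t}=\nabla b(t,X_t)J_{s,t},\qquad J_{s,s}=I,
\]
and $D_sX_t=J_{s,t}$ for $s\le t$.

The central estimate says that an irregular drift $f$ makes $|J|^p$ grow at rate at most $2p(p-1)|f|^2$, whatever the dimension. In the proof we encode the moments of $J$ by an extremal positive matrix, in the spirit of Lewis' ellipsoid \cite{Lew}, and derive an energy inequality for it. A null Lagrangian removes the dependence of the rate on $d$.

\begin{proposition}\label{key}
Let $p$ be admissible, $r=2-1/p$ and $\psi(y)=\exp(-\sqrt{1+|y|^2})$. Let $b=f+g$, where $f$ and $g$ are regular, $f$ has compact support, and $g$ is $L$-Lipschitz in $y$. Fix $t\le T$ and put
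\[
u(s,y)=\E_{s,y}\Big[|J_{s,t}|^p\exp\Big\{-2p(p-1)\int_s^t|f(\tau,X_\tau)|^2d\tau\Big\}\psi(X_t)\Big].
\]
Then $\sup_{s\le t}\|u(s,\cdot)\|_{L^r(\R^d)}\le C(d,p,L,T)$.
\end{proposition}

\begin{proof}
Set
\begin{equation}\label{const}
\sigma=\frac{p(2p-1)}{2(p-1)},\quad\alpha=\frac2p-\frac1\sigma=\frac2{2p-1},\quad\gamma=2-\alpha,\quad\delta=\frac{2\sigma-p}{\sigma^2}=\frac{4(p-1)}{(2p-1)^2}.
\end{equation}
Then $\sigma>p$, $r=\sigma/(\sigma-p/2)$ and $\gamma^2/\delta=4(p-1)$.

\emph{Step 1: the extremal matrix.} Let $c=2p(p-1)|f|^2$. For matrices $H\ge0$ define
\[
F(s,y,H)=\frac2p\,\E_{s,y}\Big[e^{-\int_s^tc(\tau,X_\tau)d\tau}\,\psi(X_t)\,\langle H,J_{s,t}^\top J_{s,t}\rangle^{p/2}\Big].
\]
Denote by $F'$ the gradient in $H$. The backward equation of the Markov process $(X_\tau,J_{s,\tau}HJ_{s,\tau}^\top)$ gives, for $H>0$,
\begin{equation}\label{kolm}
-\partial_sF=\tfrac12\Delta_yF+b\cdot\nabla_yF+\langle F',\nabla b\,H+H\nabla b^\top\rangle-cF .
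\end{equation}
Put
\[
M(s,y)=\max_{H\ge0}\Big(F(s,y,H)-\frac1\sigma\tr H^\sigma\Big).
\]
Restricting to multiples of the identity gives $u^r\le CM$. Also $M(t,\cdot)=C\psi^r$. Both constants depend only on $d$ and $p$. It therefore suffices to prove
\begin{equation}\label{goal}
-\frac d{ds}\int M\,dy\le C(d,p,L)\int M\,dy .
\end{equation}

By Lemma \ref{ell}, the maximizer $H=H(s,y)$ is unique, positive definite and nondegenerate, and $F'=H^{\sigma-1}$ there. By the implicit function theorem $H$ is continuous, and smooth in $y$. Let $V=H^{\sigma/2}$. Since $F$ is homogeneous of degree $p/2$ in $H$, at the maximizer we have
\[
F=\tfrac2p|V|^2,\qquad M=\alpha|V|^2,\qquad\partial_sM=\partial_sF,\qquad\nabla M=\nabla_yF .
\]
Let $\Hc$ be the Hessian of $\frac1\sigma\tr H^\sigma-F$ in $H$. Differentiating $F'=H^{\sigma-1}$ in $y_k$ gives $\partial_{y_k}F'=\Hc\,\partial_kH$. Hence, by Lemma \ref{ell},
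\[
\Delta M=\Delta_yF+\sum_k\Hc[\partial_kH,\partial_kH]\ge\Delta_yF+2\delta|\nabla V|^2 .
\]
Inserting this in \eqref{kolm} yields
\begin{equation}\label{Mineq}
-\partial_sM\le\tfrac12\Delta M-\delta|\nabla V|^2+b\cdot\nabla M+2\tr(\nabla b\,V^2)-4(p-1)|f|^2|V|^2 .
\end{equation}

\emph{Step 2: decay at infinity.} In this step only, constants may depend on $f$ and $g$. The matrices $J^{\pm1}$ and all higher derivatives of the flow are bounded by deterministic constants. The function $c$ and its derivatives are bounded, and $|\nabla^k\psi|\le C_k\psi$. Let $\bar\psi(s,y)=\E_{s,y}\psi(X_t)$, so that $\bar\psi\le Ce^{-|y|/C}$. Then $F'$ is comparable to $\bar\psi|H|^{p/2-1}I$, and
\[
|\nabla_y^kF|+|H|\,|\nabla_y^kF'|\le C_k\bar\psi|H|^{p/2}.
\]
At the maximizer, all eigenvalues of $H$ are therefore comparable to $\bar\psi^{1/(\sigma-p/2)}$. The identity $\partial_{y_k}F'=\Hc\,\partial_kH$ and Lemma \ref{ell} then give $|\nabla H|\le C|H|$. So $M$, $\nabla M$ and every term of \eqref{Mineq} are bounded by $C(1+|y|)\bar\psi^r$. This justifies the integrations below.

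\emph{Step 3: the energy inequality.} Integrate \eqref{Mineq} over $\R^d$. The Laplacian contributes nothing. After an integration by parts, $g$ contributes at most $C(d,p,L)\int M$.

To treat $f$, write $V^2=\sum_zzz^\top$, where $z$ runs over the columns of $V$. Let $A=\nabla z$ and $\Qc(A)=\gamma^2|A|^2+\gamma((\tr A)^2-\tr A^2)$. Integration by parts and Lemma \ref{null} give
\begin{align*}
\int\big(\alpha f\cdot\nabla|z|^2+2z\cdot\nabla f\,z\big)&=2\int f\cdot\big(\alpha A^\top-A-(\tr A)I\big)z\\
&\le\frac\delta{\gamma^2}\int\Qc(A)+\frac{\gamma^2}\delta\int|f|^2|z|^2 .
\end{align*}
For $z\in W^{1,2}(\R^d;\R^d)$ we have $\int(\operatorname{div}z)^2=\int\tr((\nabla z)^2)$, so $\int\Qc(A)=\gamma^2\int|\nabla z|^2$. Summing over the columns, $f$ contributes at most
\[
\delta\int|\nabla V|^2+4(p-1)\int|f|^2|V|^2 .
\]
This is cancelled by the two negative terms of \eqref{Mineq}, and \eqref{goal} follows.
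\end{proof}

A Gaussian weight now converts this estimate into the critical time.

\begin{proposition}\label{moments}
Let $p$ be admissible and $T<T_*(p,\kappa,\ell)$. Let $b=\hat b+\tilde b$ with regular, compactly supported summands such that $|\hat b(t,y)|\le\kappa|y|+K$, $|\tilde b(t,0)|\le K$, and $\tilde b$ is $\ell$-Lipschitz in $y$. For $|x|\le K$ and $0\le s\le t\le T$, the solution of \eqref{SDE} satisfies
\[
\E|J_{s,t}|^p+\E\Big(\int_0^t|J_{\tau,t}|^2d\tau\Big)^{p/2}\le C(d,p,\kappa,\ell,K,T).
\]
\end{proposition}

\begin{proof}
By monotone convergence there is $\eps>0$ with $\int_\eps^\infty d\rho/(Q(\rho)+\eps)>T$. Hence
\[
-\dot\rho=Q(\rho)+\eps,\qquad\rho(T)=\eps,
\]
has a bounded solution $\rho\ge\eps$ on $[0,T]$. Put $\phi(t,y)=\frac12\rho(t)|y|^2$ and $\lambda=\min(\kappa,\rho/N)$. Since $\rho-N\lambda\ge0$,
\begin{align*}
\tfrac N2|\hat b-\lambda y|^2+\rho\,\hat b\cdot y&=\tfrac N2|\hat b|^2+\tfrac N2\lambda^2|y|^2+(\rho-N\lambda)\,\hat b\cdot y\\
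&\le\tfrac12\big(N(\kappa-\lambda)^2+2\kappa\rho\big)|y|^2+C(1+|y|).
\end{align*}
Moreover $N(\kappa-\lambda)^2=(N\kappa-\rho)_+^2/N$ and $\tilde b\cdot y\le\ell|y|^2+K|y|$. Therefore
\begin{equation}\label{ham}
\partial_t\phi+\tfrac12\Delta\phi+\tfrac12|\nabla\phi|^2+b\cdot\nabla\phi+\tfrac N2|\hat b-\lambda y|^2\le-\tfrac\eps2|y|^2+C(1+|y|)\le C .
\end{equation}

Choose a smooth, compactly supported $\chi(y)\in[0,1]$ that equals $1$ on the support of $\hat b$ and satisfies $|y||\nabla\chi|\le C(d)$. Put $f=\hat b-\lambda\chi y$ and $g=\tilde b+\rho y+\lambda\chi y$. Then $|f|\le|\hat b-\lambda y|$, the Lipschitz constant of $g$ is at most $C$, and $f+g=b+\rho y$.

Let $\tilde\Pb$ have the Girsanov density associated with $\int\rho X\cdot dB$. Under $\tilde\Pb$ the process $X$ has drift $f+g$. The Jacobian of this drift is $\tilde J_{s,t}=e^{\int_s^t\rho}J_{s,t}$. Apply It\^o's formula to $\phi(t,X_t)$ and use \eqref{ham} and $e^{-\phi}\le C\psi$. This gives
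\[
\E|J_{s,t}|^p\le C\,\tilde\E\Big[|\tilde J_{s,t}|^pe^{-\frac N2\int_0^t|f(\tau,X_\tau)|^2d\tau}\psi(X_t)\Big]\le C\,\tilde\E\,u(s,X_s),
\]
where $u$ is the function of Proposition \ref{key} for the drift $f+g$.

By \eqref{path} there is $\eps'>0$ with $\sup_s\tilde\E e^{\eps'|X_s|^2}\le C$. It remains to show $u(s,y)\le Ce^{\eps'|y|^2}$. Fix a small $h>0$. If $t-s\le h$, this follows from Lemma \ref{short}. Otherwise choose conjugate exponents $m,m'$ with $1<m'<r$. By the Markov property and H\"older's inequality,
\[
u(s,y)\le\big(\tilde\E_{s,y}|\tilde J_{s,s+h}|^{pm}\big)^{1/m}\big(\tilde\E_{s,y}\,u(s+h,X_{s+h})^{m'}\big)^{1/m'} .
\]
Proposition \ref{key} bounds $u(s+h,\cdot)^{m'}$ in $L^{r/m'}$, so Lemma \ref{short} applies to both factors. This proves $\E|J_{s,t}|^p\le C$.

For the second term, choose $p_1>p$ with $T<T_*(p_1,\kappa,\ell)$, and $m\ge2$ with $1/p_1+1/m\le1/p$. Divide $[0,t]$ into a bounded number of intervals $[s_{k-1},s_k]$. By Lemma \ref{short} and \eqref{path}, we can make them so short that $\E|J_{\tau,s_k}|^m\le C$ for $\tau\in[s_{k-1},s_k]$. Since
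\[
\int_0^t|J_{\tau,t}|^2d\tau\le\sum_k|J_{s_k,t}|^2\int_{s_{k-1}}^{s_k}|J_{\tau,s_k}|^2d\tau,
\]
H\"older's inequality and the first bound, with exponent $p_1$, complete the proof.
\end{proof}

\subsection{Malliavin and Sobolev differentiability}
Write $b^x(t,y)=b(t,y,\Pb_{X_t^x})$. By \eqref{mean}, its summands $\hat b^x$ and $\tilde b^x$ satisfy the growth and Lipschitz bounds of Proposition \ref{moments}, with $K$ uniform for bounded $x$.

We approximate such a drift as follows. Extend it by zero outside $[0,T]$, mollify in $(t,y)$ at scale $1/n$, and multiply by $\chi(n^{-1}\log(1+|y|^2))$, where $\chi\in C_c^\infty(\R;[0,1])$ equals $1$ near $0$. The gradient of this cutoff is at most $C/(n(1+|y|))$. So the approximations converge almost everywhere and satisfy the same bounds, with a larger $K$ and with $\ell+C/n$ in place of $\ell$. If $T<T_*(p,\kappa,\ell)$, lower semicontinuity of $T_*$ shows that Proposition \ref{moments} applies to them uniformly for large $n$.

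We also need the classical formulas for a drift $b^x(t,y)$ that is smooth in $(t,y,x)$ and compactly supported in $y$. Put $\beta_s=\nabla_xb^x(s,y)|_{y=X_s^x}$ and $Y_t=\nabla_xX_t^x$. Then
\begin{equation}\label{var}
Y_t=J_{0,t}+\int_0^tJ_{s,t}\beta_s\,ds .
\end{equation}
Let $a$ be bounded and measurable, $A(s)=\int_0^sa(\tau)\,d\tau$ and $A(t)=1$. Variation of constants for $A(s)Y_s$ gives $Y_t=\int_0^tJ_{s,t}(a(s)Y_s+A(s)\beta_s)\,ds$. The chain rule and the duality formula of Malliavin calculus then yield, for smooth Lipschitz $\Phi$,
\begin{equation}\label{ibp}
\nabla_x\E\Phi(X_t^x)=\E\Big[\Phi(X_t^x)\int_0^t\big(a(s)Y_s+A(s)\beta_s\big)^\top dB_s\Big].
\end{equation}
This is the computation used in \cite[Theorem 4.2]{BMP}.

\begin{lemma}\label{lawlip}
Let $b\in\Bc(\kappa,\ell)$ satisfy \eqref{lip}, and let $T$ be arbitrary. For $x,x'$ in a bounded set, $\sup_{t\le T}\K(\Pb_{X_t^x},\Pb_{X_t^{x'}})\le C|x-x'|$.
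\end{lemma}

\begin{proof}
Let $\nu_t^z$ be the marginals of \eqref{SDE} with the fixed drift $b^{x'}$ and initial point $z$. Choose $t_0\in(0,T]$ with $t_0<T_*(2,\kappa,\ell)$, and let $\Phi$ be smooth and $1$-Lipschitz with $\Phi(0)=0$. For the approximating drifts, $|\nabla_z\E\Phi(X_t^z)|\le C$ locally uniformly in $z$. For $t\le t_0$ this follows directly from Proposition \ref{moments}. For $t>t_0$ it follows from that proposition and \eqref{ibp} with $\beta=0$ and $a=t_0^{-1}\mathbf 1_{[0,t_0]}$. Lemma \ref{stable} now gives $\K(\nu_t^x,\nu_t^{x'})\le C|x-x'|$.

We have $\nu_t^{x'}=\Pb_{X_t^{x'}}$. By \eqref{tv} and \eqref{lip},
\[
\K(\Pb_{X_t^x},\nu_t^x)^2\le C\int_0^t\K(\Pb_{X_s^x},\Pb_{X_s^{x'}})^2\,ds .
\]
The triangle inequality and Gr\"onwall's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Approximate $b^x$ as above. The solutions $X^n_t$ converge to $X_t^x$ in $L^p$ by Lemma \ref{stable}, and they are bounded in $\D^{1,p}$ by Proposition \ref{moments}. Since $p>1$, the limit lies in $\D^{1,p}$ \cite[Lemma 1.5.3]{Nua}.

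(ii) By Lemma \ref{lawlip}, $b^x(t,y)$ is locally Lipschitz in $x$. Fix a Borel version of its weak derivative with $|\nabla_xb^x(t,y)|\le C(1+|y|)$ for $x$ in a neighbourhood of $\overline U$. Approximate as above, now mollifying in $x$ as well. The resulting drifts $b_n^x$ obey the same bounds, and
\begin{equation}\label{ae}
b_n^x\to b^x,\qquad\nabla_xb_n^x\to\nabla_xb^x\qquad\text{for a.e. }(t,y,x).
\end{equation}
By Lemma \ref{stable} and dominated convergence, the solutions $X^{n,x}$ converge in $L^p(U\times\Omega;C([0,T];\R^d))$ to a jointly measurable version of $X^x$.

In \eqref{var} we have $|\beta^n_s|\le C(1+B^*)$. H\"older's inequality and Proposition \ref{moments}, with an exponent slightly larger than $p$, give
\begin{equation}\label{Ybound}
\sup_{t\le T}\sup_{x\in U}\E|\nabla_xX_t^{n,x}|^p\le C\qquad\text{for all large }n.
\end{equation}
So $X_t^n$ is bounded in the reflexive space $L^p(\Omega;W^{1,p}(U))$, and its limit belongs to that space. Weak lower semicontinuity of the norm on subsets of $U$ transfers \eqref{Ybound} to the limit.

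(iii) On $\{B^*\le n\}$, the paths started in a given bounded set stay in a fixed ball, by \eqref{path}. On this event they coincide with the solutions of \eqref{SDE} for the drifts $\chi b^x$, where $\chi(y)$ is a cutoff function. These drifts are bounded, and under \eqref{lip} they are Lipschitz in $x$ by Lemma \ref{lawlip}. The arguments for (i) and (ii) apply to them with $\kappa=\ell=0$, in which case $T_*=\infty$. Now let $n\to\infty$.
\end{proof}

\subsection{Optimality}
Both counterexamples have linear growth and are smooth in $y$, with $\nabla b$ locally bounded. On $\{B^*\le n\}$ the solution therefore coincides with that of a Lipschitz equation. By locality of $D$ \cite[Proposition 1.3.16]{Nua}, if $X_t\in\D^{1,1}$ then $D_sX_t=J_{s,t}$. Also $\nabla_xX_t^x=J_{0,t}$.

\begin{proof}[Proof of Theorem \ref{sharp}]
It suffices to treat $d=1$, since we can set the other components of the drift to zero. The drift first carries the particle far out, and then offers it a moving repelling point.

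\emph{Step 1: the drift.} Let $q=2p-1$, so that $N=q^2-1$, and let $t_1=\int_{N\kappa}^\infty d\rho/Q(\rho)$. On $[t_1,T_*]$ define $\rho$ and $\xi$ by
\[
-\dot\rho=Q(\rho),\quad\rho(t_1)=N\kappa,\qquad\dot\xi=(\ell+q^2\rho/N)\,\xi,\quad\xi(t_1)=1 .
\]
Then $\rho(T_*)=0$ and $\xi\ge1$. On this interval $Q(\rho)=N\kappa^2+2\ell\rho+q^2\rho^2/N$, and hence
\begin{equation}\label{action}
\int_{t_1}^{T_*}\Big(N\kappa^2-\frac{q^2\rho^2}N\Big)\xi^2\,dt=-\int_{t_1}^{T_*}\frac d{dt}(\rho\xi^2)\,dt=N\kappa .
\end{equation}

Let $c>0$ and $\eps_R\in(0,\frac14]$, for $R\in\{5,10,15,\dots\}$, be chosen later. Let $\eta_R$ be smooth and supported in $[-2,2]$, with $|\eta_R|\le1$ and $\eta_R(z)=\sgn z$ for $\eps_R\le|z|\le\frac32$. Define $b(t,y)=(\kappa+\ell)y$ for $t<t_1$, $b=0$ for $t>T_*$, and
\[
b(t,y)=\ell y+\sum_R\big(\kappa R\xi(t)+c\big)\,\eta_R\big(y-R\xi(t)\big),\qquad t_1\le t\le T_* .
\]
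The summands have disjoint supports, and the sum is bounded by $\kappa|y|+2\kappa+c$. So $b\in\Bc(\kappa,\ell)$. Put $J=J_{t_1,T_*}$. Since $J_{s,t}\ge J>0$ for $s\le t_1$ and $t\ge T_*$, it suffices to show $\E J^p=\infty$.

In the rest of the proof, $C$ does not depend on $R$, $c$, $\eps_R$ or $x\in[-1,1]$. We have $e^{2(\kappa+\ell)t_1}=1+2(\kappa+\ell)/(N\kappa)$. Thus $X_{t_1}$ is Gaussian with bounded mean and variance $1/(N\kappa)$, and
\begin{equation}\label{reach}
\Pb\big(|X_{t_1}-R|\le\tfrac14\big)\ge\exp\big(-\tfrac12N\kappa R^2-CR\big).
\end{equation}

\emph{Step 2: a change of measure.} Fix $R$ and condition on a value of $X_{t_1}$ with $|X_{t_1}-R|\le\frac14$. Put $Z=X-R\xi$, $m=\kappa R\xi+c$ and $w=Rq^2\rho\xi/N$. Then $0\le w\le q^2m$. We only consider paths with $|Z|\le1$, so we may replace $\eta_R$ by the function $\eta$ that agrees with it on $[-1,1]$ and equals $\sgn$ elsewhere. The drift of $Z$ is then $v=m\eta(z)-w+\ell z$.

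Let $\Qb$ be the Girsanov transform under which the drift of $Z$ is $\bar v=-qm\eta(z)+w/q$, and put $G(t,z)=\int_0^z(\bar v-v)\,dz'$. By It\^o's formula,
\[
\log\frac{d\Pb}{d\Qb}=G(t_1,Z_{t_1})-G(T_*,Z_{T_*})+\int_{t_1}^{T_*}\Big(\partial_tG+\tfrac12\partial_z^2G+\tfrac12(\bar v^2-v^2)\Big)dt .
\]
Here $\frac12\partial_z^2G=-pm\eta'-\ell/2$, while $\log J=\int_{t_1}^{T_*}(m\eta'(Z)+\ell)\,dt$. So the terms containing $\eta'$ cancel in $J^p\,d\Pb/d\Qb$. For $|z|\le1$ we have $|G|+|\partial_tG|\le C(R+c)$ and
\[
\bar v^2-v^2\ge N\big(m^2\eta^2-w^2/q^2\big)-C(R+c).
\]

Let $E$ be the event that $|Z|\le1$ on $[t_1,T_*]$ and that $Z$ spends at most the time $(\max m)^{-2}$ in $[-\eps_R,\eps_R]$. On $E$ we have $\int m^2\eta(Z)^2dt\ge\int m^2dt-1$. Using $m^2\ge\kappa^2R^2\xi^2+2\kappa cR$ and \eqref{action}, we obtain on $E$
\begin{equation}\label{gain}
\log\Big(J^p\frac{d\Pb}{d\Qb}\Big)\ge\tfrac12N\kappa R^2+N\kappa(T_*-t_1)\,cR-C(R+c).
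\end{equation}

\emph{Step 3: conclusion.} Since $0\le w\le q^2m$, we have $z\bar v\le0$ for $|z|\ge\frac14$. Hence $|Z|\le\frac34$ throughout whenever the $\Qb$-Brownian motion stays within $\frac14$ of its value at $t_1$. This has a probability $c_0>0$ that depends only on $T_*-t_1$.

The drift $\bar v$ is bounded independently of $\eps_R$. By Girsanov's theorem, the time spent in $[-\eps_R,\eps_R]$ therefore tends to $0$ in $\Qb$-probability as $\eps_R\to0$, uniformly in the starting point.

Choose $c$ so large that $N\kappa(T_*-t_1)c$ exceeds the sum of the constants in \eqref{reach} and \eqref{gain} by at least $1$. Then choose each $\eps_R$ so that $\Qb(E)\ge c_0/2$. The quadratic terms in \eqref{reach} and \eqref{gain} cancel, and
\[
\E J^p\ge\tfrac12c_0\,e^{R-Cc}\qquad\text{for every }R .
\]
Thus $\E J^p=\infty$.
\end{proof}

The second example uses alternating shear flows, a standard model of chaotic mixing \cite{Pie}.

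\begin{proof}[Proof of Proposition \ref{shear}]
It suffices to treat $d=2$. For integers $j\ge0$ let $v(t,y)=A\sin(y_2)e_1$ on $[2j,2j+1)$ and $v(t,y)=A\sin(y_1)e_2$ on $[2j+1,2j+2)$. Consider \eqref{SDE} with drift $v$. In each unit time step the coordinate inside the sine is a Brownian motion. The Jacobian of the step is triangular with unit diagonal, and its off-diagonal entry is $A$ times the time integral of the cosine of that coordinate.

Call a step good if this integral is at least $\frac12$ and $B$ stays within distance $4$ of its value at the start of the step. By the support theorem and periodicity, a step is good with conditional probability at least some $c_0>0$ that does not depend on $A$. Take $A=2e/c_0$. If $2k$ consecutive steps are good, the Jacobian has norm at least $(A/2)^{2k}$ and the displacement never exceeds $2k(A+4)$. For the rescaled drift $v_n(t,y)=nv(n^2t,ny)$ it follows that, from every starting point,
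\[
\E\Big[|J_{0,2}|\,;\ \sup_{t\le2}|X_t-X_0|\le(2A+8)n\Big]\ge e^{2n^2}.
\]

Let $b(t,y)=\kappa y$ for $t<t_1$, and let $T=t_1+2$. For $t\ge t_1$ and $n\in\{2,4,8,\dots\}$, let $b(t,\cdot)=v_n(t-t_1,\cdot)$ on the ball of radius $(2A+10)n$ around $Lne_1$. Cut it off smoothly within radius $(2A+11)n$, and put $b=0$ elsewhere. For large $L$ these balls are disjoint and $|b|\le\kappa|y|$.

For large $t_1$, the Gaussian variable $X^0_{t_1}$ has such a large variance that $\Pb(|X^0_{t_1}-Lne_1|\le1)\ge c_1e^{-n^2}$ for all $n$, with some $c_1>0$. Hence $\E|J_{t_1,T}|\ge c_1e^{n^2}$ for all $n$. Since $|J_{s,T}|\ge|J_{t_1,T}|$ for $s\le t_1$, we conclude that $X_T^0\notin\D^{1,1}$.
\end{proof}

\section{Bismut--Elworthy--Li Formula}\label{sec4}

The first variation process may lose its integrability before time $T$. The derivative formula survives, because it needs that process only on an initial interval.

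\begin{theorem}\label{BEL}
Let $T$ be arbitrary and let $b\in\Bc(\kappa,\ell)$ satisfy \eqref{lip}. Choose $t_0\in(0,T]$ with $t_0<T_*(2,\kappa,\ell)$, and a bounded measurable function $a$ that vanishes outside $[0,t_0]$ and has integral $1$. Let $\Phi$ be a Borel function with $\int_U\E|\Phi(X_T^x)|^2dx<\infty$. Then $x\mapsto\E\Phi(X_T^x)$ belongs to $W^{1,2}(U)$, and for almost every $x\in U$
\begin{equation}\label{belf}
\nabla_x\E\Phi(X_T^x)=\E\big[\Phi(X_T^x)\,W^x\big],
\end{equation}
where
\[
W^x=\int_0^T\Big(a(s)\nabla_xX_s^x+\nabla_xb(s,y,\Pb_{X_s^x})\big|_{y=X_s^x}\int_0^sa(\tau)\,d\tau\Big)^{\!\top}dB_s .
\]
Moreover $\esssup_{x\in U}\E|W^x|^2<\infty$.
\end{theorem}

\begin{remark}
Every drift with \eqref{LG} and \eqref{lip} is covered, since $T_*>0$. For $\kappa=0$ one may take $t_0=T$, and for $d=1$ this recovers \cite[Theorem 4.2]{BMP}.
\end{remark}

\begin{proof}
We use the approximations $X^{n,x}$ from the proof of Theorem \ref{main}(ii). They converge to $X^x$ on all of $[0,T]$. Let $W^{n,x}$ be the corresponding stochastic integral in \eqref{ibp}, with $t=T$.

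By \eqref{Ybound} with $p=2$ and horizon $t_0$, the processes $\nabla_xX^{n,x}$ are bounded in $L^2([0,t_0]\times U\times\Omega)$. Every weak limit point is the weak derivative of $X^x$. So they converge weakly to $\nabla_xX^x$, which is therefore adapted.

By \eqref{ae}, Lemma \ref{stable} and $(*)$, for almost every $(s,x)$ we have
\[
\beta^n_s\to\nabla_xb^x(s,y)\big|_{y=X_s^x}\qquad\text{in probability}.
\]
The limit is well defined because $X_s^x$ has a density. Since $|\beta_s^n|\le C(1+B^*)$, the convergence holds in $L^2([0,T]\times U\times\Omega)$.

The It\^o integral is a bounded linear map, so $W^n\to W$ weakly in $L^2(U\times\Omega)$. The bound on $\E|W^x|^2$ follows from It\^o's isometry and Theorem \ref{main}(ii).

Let $\Phi\in C_c^\infty(\R^d)$. Then $\Phi(X_T^{n,x})\to\Phi(X_T^x)$ strongly in $L^2(U\times\Omega)$. Testing \eqref{ibp} against functions in $C_c^\infty(U)$ and letting $n\to\infty$ proves \eqref{belf} for such $\Phi$. It also gives
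\[
\|\E\Phi(X_T^\cdot)\|_{W^{1,2}(U)}\le C\|\Phi\|_{L^2(\pi)},\qquad\pi=\int_U\Pb_{X_T^x}\,dx .
\]
Since $C_c^\infty(\R^d)$ is dense in $L^2(\pi)$, the general case follows.
\end{proof}

\appendix
\section{Technical Results}

The constants $\sigma,\alpha,\gamma,\delta$ are those of \eqref{const}.

\begin{lemma}\label{ell}
Let $p$ be admissible. Let $\Gamma$ be a bounded random positive definite matrix and $F(H)=\frac2p\E\langle H,\Gamma\rangle^{p/2}$. Then $F(H)-\frac1\sigma\tr H^\sigma$ has a unique maximizer on $\{H\ge0\}$. It is positive definite and satisfies $F'(H)=H^{\sigma-1}$. At this point the Hessian $\Hc$ of $\frac1\sigma\tr H^\sigma-F$ satisfies
\[
\Hc[A,A]\ge2\delta|\dot V|^2,\qquad\dot V=\frac d{d\tau}\Big|_{\tau=0}(H+\tau A)^{\sigma/2},
\]
for all symmetric $A$.
\end{lemma}

\begin{proof}
For $d=1$ the function $F$ is a multiple of $H^{p/2}$, and direct computation gives the claims, with equality. So let $p\ge2$, and note that $\sigma>2$.

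Since $\sigma>p/2$, a maximizer exists and is nonzero. If $He=0$ for a unit vector $e$, then adding $\tau ee^\top$ increases $F$ by order $\tau$ and $\tr H^\sigma$ by $\tau^\sigma$. So $H>0$, and
\[
H^{\sigma-1}=F'(H)=\E\big[\langle H,\Gamma\rangle^{p/2-1}\Gamma\big].
\]
Let $\bar H$ be another maximizer, and let $\theta$ be minimal with $H\le\theta\bar H$. Then $H^{\sigma-1}\le\theta^{p/2-1}\bar H^{\sigma-1}$. The power $1/(\sigma-1)$ is operator monotone \cite[Chapter V]{Bha}, so $\theta\le\theta^{(p/2-1)/(\sigma-1)}$. Hence $\theta\le1$, and $H=\bar H$ by symmetry.

Work in a basis in which $H=\operatorname{diag}(h_1,\dots,h_d)$. By the Daleckii--Krein formula \cite[Chapter V]{Bha}, $\dot V_{ij}=\Delta_{ij}A_{ij}$ with
\[
\Delta_{ij}=\frac{h_i^{\sigma/2}-h_j^{\sigma/2}}{h_i-h_j},
\]
where quotients are read as derivatives if $h_i=h_j$. By the same formula, the Hessian of $\frac1\sigma\tr H^\sigma$ is
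\begin{equation}\label{SV}
\sum_{i,j}\frac{h_i^{\sigma-1}-h_j^{\sigma-1}}{h_i-h_j}A_{ij}^2\ge\frac{4(\sigma-1)}{\sigma^2}|\dot V|^2 .
\end{equation}
This is the Stroock--Varopoulos inequality. It follows from the Cauchy--Schwarz inequality for the average of $\tau^{\sigma/2-1}$ between $h_i$ and $h_j$.

Next put $P_{ij}=A_{ij}h_i^{\sigma-1}/(h_i^\sigma+h_j^\sigma)$, so that $A=HP+P^\top H$. By the Cauchy--Schwarz inequality, $\langle A,\Gamma\rangle^2\le4\langle H,\Gamma\rangle\langle P^\top HP,\Gamma\rangle$. Therefore
\begin{align*}
F''[A,A]&=\big(\tfrac p2-1\big)\E\big[\langle H,\Gamma\rangle^{p/2-2}\langle A,\Gamma\rangle^2\big]\le(2p-4)\langle P^\top HP,H^{\sigma-1}\rangle\\
&=(p-2)\sum_{i,j}\frac{(h_ih_j)^{\sigma-1}}{h_i^\sigma+h_j^\sigma}A_{ij}^2\le\frac{p-2}2\sum_{i,j}(h_ih_j)^{\sigma/2-1}A_{ij}^2 .
\end{align*}
Write $h_i=he^\tau$ and $h_j=he^{-\tau}$. Since $\sigma\ge2$,
\[
\Delta_{ij}=h^{\sigma/2-1}\,\frac{\sinh(\sigma\tau/2)}{\sinh\tau}\ge\frac\sigma2\,h^{\sigma/2-1}.
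\]
Thus $F''[A,A]\le2(p-2)\sigma^{-2}|\dot V|^2$. Subtracting this from \eqref{SV} gives the claim.
\end{proof}

\begin{lemma}\label{null}
Let $p$ be admissible and $\Qc(A)=\gamma^2|A|^2+\gamma((\tr A)^2-\tr A^2)$. For all $A\in\R^{d\times d}$ and $f,z\in\R^d$ we have $\Qc(A)\ge0$ and
\[
\big|f\cdot(\alpha A^\top-A-(\tr A)I)z\big|^2\le|f|^2|z|^2\,\Qc(A).
\]
\end{lemma}

\begin{proof}
For $d=1$ equality holds. So let $p\ge2$, in which case $1<\gamma<2$, and let $|f|=|z|=1$. Split $A=S+W$ into its symmetric and antisymmetric parts. Then
\[
\Qc(A)=\gamma(\gamma-1)|S|^2+\gamma(\gamma+1)|W|^2+\gamma(\tr S)^2 .
\]
Up to sign, the expression to be estimated is
\[
(\gamma-1)f\cdot Sz+(3-\gamma)f\cdot Wz+(f\cdot z)\tr S .
\]
With $\theta=(f\cdot z)^2$ we have $(f\cdot Sz)^2\le\frac{1+\theta}2|S|^2$ and $(f\cdot Wz)^2\le\frac{1-\theta}2|W|^2$. By the Cauchy--Schwarz inequality, the square of the expression is at most $\Qc(A)$ times
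\[
\frac{(\gamma-1)(1+\theta)}{2\gamma}+\frac{(3-\gamma)^2(1-\theta)}{2\gamma(\gamma+1)}+\frac\theta\gamma .
\]
This is affine in $\theta$. It equals $1$ at $\theta=1$ and $(\gamma^2-3\gamma+4)/(\gamma^2+\gamma)\le1$ at $\theta=0$.
\end{proof}

The last lemma rests on \cite[Proposition 7]{MNP}: for a smooth, compactly supported drift, $m\ge1$ and $t\le1$, the moment $\sup_y\E_{0,y}|J_{0,t}|^m$ is bounded in terms of $d$, $m$ and $\|b\|_\infty$ only. By approximation and Fatou's lemma the same holds for bounded regular drifts.

\begin{lemma}\label{short}
Let $b$ be regular with $|b(t,y)|\le K(1+|y|)$, and let $m\ge1$, $r>1$ and $\eps>0$. For every sufficiently small $h>0$ there is $C$ such that
\[
\E_{s,y}|J_{s,t}|^m\le Ce^{\eps|y|^2}\quad(0\le t-s\le h),\qquad\E_{s,y}|G(X_{s+h})|\le Ce^{\eps|y|^2}\|G\|_{L^r}
\]
for all Borel functions $G$. The range of $h$ and the constant $C$ depend on $b$ only through $K$.
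\end{lemma}

\begin{proof}
Suppose first that $|b|\le R$ with $R\ge1$. The process $RX_{s+\tau/R^2}$ solves an equation whose drift is bounded by $1$. The quoted bound and the Markov property give
\[
\E_{s,y}|J_{s,t}|^{2m}\le Ce^{CR^2h}.
\]
For $1<r_1<r$, Girsanov's theorem and H\"older's inequality give
\[
\E_{s,y}|G(X_{s+h})|^{r_1}\le C_he^{CR^2h}\|G\|_{L^r}^{r_1}.
\]

In general, let $E_n$ be the event that $\sup_{s\le\tau\le s+h}|B_\tau-B_s|\in[n-1,n)$, so that $\Pb(E_n)\le Ce^{-(n-1)^2/(Ch)}$. On $E_n$, by \eqref{path}, $X$ and $J$ agree with those of a regular drift bounded by $R=C(|y|+n)$. Apply H\"older's inequality on each $E_n$. Both expectations, the second divided by $\|G\|_{L^r}$, are then at most
\[
C_h\sum_{n\ge1}e^{Ch(|y|+n)^2-(n-1)^2/(Ch)}.
\]
For small $h$ this is bounded by a constant times $e^{\eps|y|^2}$.
\end{proof}

\end{document}
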